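\documentclass[12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,mathtools,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{thmx}{Theorem}
\newtheorem*{conj*}{Norm Conjecture}
\newtheorem*{klem*}{Key Lemma}
\newtheorem*{klemb*}{Key Lemma \emph{bis}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbH}{\mathbb H}
\newcommand{\clF}{\mathcal F}
\newcommand{\clD}{\mathcal D}
\newcommand{\fra}{\mathfrak a}
\newcommand{\frg}{\mathfrak g}
\newcommand{\frk}{\mathfrak k}
\newcommand{\frp}{\mathfrak p}
\newcommand{\tM}{\widetilde M}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\tr}{tr}
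\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Volume and Lyapunov exponents]{Volume and Lyapunov exponents of 3-manifold groups in complex Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the volume of any representation of a closed 3-manifold group into a complex simple Lie group by a Lyapunov exponent. The bound holds in every type and for every metric with Ricci curvature at least $-2$. When the volume is non-zero, equality characterizes hyperbolic metrics and principal representations. We deduce the Milnor--Wood inequality predicted by the conjectural Gromov norm in degree three, together with its rigidity statement, for all representations whose length spectrum is dominated by the principal one. The norm conjecture itself remains open.
\end{abstract}

\maketitle

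\section{Introduction}

\subsection{Statement of main result}
Let $G$ be a connected complex simple Lie group with symmetric space $X$. The continuous cohomology $\mathrm H^3_{\rm c}(G)$ is spanned by the class $b_G$ of an invariant 3-form $\omega$ on $X$. We scale $\omega$ so that it is the volume form on the hyperbolic 3-space attached to a long root. If $M$ is a closed connected oriented 3-manifold with fundamental group $\Gamma$, the \emph{volume} of a representation $\rho:\Gamma\to G$ is
\[
 \Vol(\rho)=\langle\rho^*b_G,[M]\rangle=\int_M f^*\omega ,
\]
where $f:\tM\to X$ is any smooth $\rho$-equivariant map. It is at most the Gromov norm $\|b_G\|$ times the simplicial volume of $M$.

Bucher, Burger and Iozzi \cite{BBI} computed this norm for $\SL_n(\bbC)$ and classified the representations of hyperbolic 3-manifold groups with maximal volume. De la Cruz Mengual \cite{DM} proved that $b_G$ spans the degree-three bounded cohomology of every classical $G$, and proposed to study representations of 3-manifold groups on this basis. He also found the norm in types $\mathbf B_r$ and $\mathbf C_r$. Following a remark of Burger, he expressed the answer through the Dynkin index $I(G)$ of the principal homomorphism $\sigma:\SL_2(\bbC)\to G$, and conjectured the same formula in type $\mathbf D_r$ \cite[\S7]{DM}. The formula makes sense in all types.

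\begin{conj*}
One has $\|b_G\|=I(G)\,v_3$, where $v_3$ is the volume of the regular ideal tetrahedron in $\bbH^3$.
\end{conj*}

The index equals $r(r-1)(2r-1)/3$ in type $\mathbf D_r$, and $156$, $399$, $1240$, $156$, $28$ in types $\mathbf E_6$, $\mathbf E_7$, $\mathbf E_8$, $\mathbf F_4$, $\mathbf G_2$ \cite{Pan}. For hyperbolic $M$, the conjecture predicts the Milnor--Wood inequality
\begin{equation}\label{MW}
 |\Vol(\rho)|\le I(G)\Vol(M).
\end{equation}
Equality holds if $\rho$ is \emph{principal}, that is, if modulo the center of $G$ it is conjugate to the composition of $\sigma$ with the holonomy of $M$ or its complex conjugate. The known cases of \eqref{MW} come from a linear representation of $G$ on which $\sigma$ acts irreducibly. There is no such representation in types $\mathbf D_r$ ($r\ge4$), $\mathbf E$ and $\mathbf F$.

We do not prove the Norm Conjecture, nor \eqref{MW} for all $\rho$. We prove instead a sharp inequality, valid in all types and for all $\rho$, in which $I(G)$ is replaced by a Lyapunov exponent $\Lambda(\rho)$. If $M$ is hyperbolic, and $\lambda$ is the Lyapunov vector of $\rho$ over the geodesic flow with its Liouville measure, then
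\[
 \Lambda(\rho)=\sum_{\alpha>0}c_\alpha\,\alpha(\lambda).
\]
Here $c_\alpha=1$ for long roots, and $c_\alpha\in\{2,3\}$ for short ones. Thus, in types $\mathbf A$, $\mathbf D$, $\mathbf E$, the number $\Lambda(\rho)$ is the sum of the positive Lyapunov exponents of the adjoint bundle. For a general metric it is defined by heat diffusion; see \eqref{defLambda}. Principal representations have $\Lambda(\rho)=I(G)$.

\begin{thmx}\label{main}
Let $M$ be a closed connected oriented Riemannian 3-manifold with $\Ric\ge-2$, and let $G$ be a connected complex simple Lie group. Then every representation $\rho:\pi_1(M)\to G$ satisfies
\[
 |\Vol(\rho)|\le\Lambda(\rho)\Vol(M).
\]
\end{thmx}

\begin{thmx}\label{rigid}
In Theorem \ref{main}, one has $|\Vol(\rho)|=\Lambda(\rho)\Vol(M)>0$ if and only if $M$ has constant curvature $-1$ and $\rho$ is principal.
\end{thmx}

No hypothesis is made on the image of $\rho$. For $\SL_n(\bbC)$ and hyperbolic $M$, Theorem \ref{main} reads
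\[
 \sum_{i<j}(\lambda_i-\lambda_j)\ \ge\ \frac{|\Vol(\rho)|}{\Vol(M)} .
\]
This is a lower bound for Lyapunov exponents by a topological invariant. It improves on \eqref{MW} whenever its left-hand side is smaller than $I(G)$.

\subsection{Milnor--Wood inequality and rigidity in all types}
Let $M$ be hyperbolic. For $\gamma\in\Gamma$, write $\ell(\gamma)$ for its translation length, and put $\ell_\rho(\gamma)=\sum_{\alpha>0}c_\alpha\,\alpha(J(\rho(\gamma)))$, where $J$ is the Jordan projection. Principal representations have $\ell_\rho=I(G)\,\ell$.

\begin{thmx}\label{length}
If $M$ is a closed oriented hyperbolic 3-manifold, then every $\rho:\Gamma\to G$ satisfies
\[
 |\Vol(\rho)|\le\Vol(M)\,\sup_{\gamma\ne1}\frac{\ell_\rho(\gamma)}{\ell(\gamma)} .
\]
In particular, if $\ell_\rho\le I(G)\,\ell$, then \eqref{MW} holds, with equality if and only if $\rho$ is principal.
\end{thmx}

\subsection{A primitive bounded by a Hessian}
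Let $\clF$ be the variety of Borel subgroups of $G$. The proofs rest on the following pointwise statement, made explicit in Section \ref{sec:key}.

\begin{klem*}
To every $B\in\clF$ one can attach, equivariantly, a 2-form $\beta_B$ and a Busemann function $\psi_B$ on $X$ such that $d\beta_B=\omega$ and
\[
 |\beta_B(Y,Z)|\le\tfrac14\big(\nabla^2\psi_B(Y,Y)+\nabla^2\psi_B(Z,Z)\big).
\]
\end{klem*}

We average both sides against a harmonic measure on $\clF$. The average of $\beta_B$ computes the volume, and that of the Hessian is bounded by the exponent. The Busemann function is taken in the direction of the smallest dominant vector $H$ with $\alpha(H)\ge1$ for all positive roots. This vector is half the neutral element of the principal $\mathfrak{sl}_2$, and $|H|^2=I(G)$. This is how the principal homomorphism and its Dynkin index enter, without any case distinction.

Several ingredients have well-known antecedents. Lower bounds for Lyapunov exponents by degrees of holomorphic subbundles are due to Eskin, Kontsevich, M\"oller and Zorich \cite{EKMZ} over curves, and to Daniel and Deroin \cite{DD} over K\"ahler manifolds. From that theory we take the idea of computing an exponent by the Laplacian of the logarithm of a norm; see also \cite{Forni}. Combining Garnett's harmonic measures \cite{Gar} with a Harnack inequality goes back to the approach of Frankel and Thurston to the classical Milnor--Wood inequality; see \cite{AMN}. Harmonic maps were applied to volumes of representations by Reznikov \cite{Rez}. The equality case of the gradient estimate is used as in \cite{LW,Wang}. For rank-one targets, sharp volume bounds also follow from the method of Besson, Courtois and Gallot \cite{BCG}. We know of no earlier sharp volume inequality covering all complex simple groups.

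\subsection{Outlook}
Section \ref{sec:norm} records what is known about the Gromov norm. By Theorems \ref{main} and \ref{rigid}, a representation violating \eqref{MW}, or a non-principal one attaining equality in it, must have $\Lambda(\rho)>I(G)$. We do not know how to exclude such representations in types $\mathbf D$, $\mathbf E$, $\mathbf F$.

\section{Notation and standing assumptions}

\subsection{Lie theory}
Fix a maximal compact subgroup $K<G$. Write $\frg=\frk\oplus\frp$ with $\frp=i\frk$, and let $o$ be the base point of $X=G/K$. The conjugate-linear map $Y\mapsto Y^*$ is $+1$ on $\frp$ and $-1$ on $\frk$. Choose a maximal abelian subspace $\fra\subset\frp$ and a system of positive roots, with simple roots $\alpha_1,\dots,\alpha_r$, Weyl group $W$, and Borel subgroup $B_0=(B_0\cap K)AN$.

Let $\langle\,,\rangle$ be the invariant complex bilinear form on $\frg$ for which $c_\alpha\coloneqq\langle\alpha^\vee,\alpha^\vee\rangle/4$ equals $1$ on long roots. Choose $E_\alpha\in\frg_\alpha$ with $[E_\alpha,E_\alpha^*]=\alpha^\vee$. Then
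\begin{equation}\label{pairings}
 \langle\alpha^\vee,Y\rangle=2c_\alpha\,\alpha(Y)\quad(Y\in\fra),\qquad \langle E_\alpha,E_\alpha^*\rangle=2c_\alpha .
\end{equation}
We abbreviate $c_i=c_{\alpha_i}$ and $E_i=E_{\alpha_i}$. The metric of $X$ is the restriction of $\langle\,,\rangle$ to $\frp$, and
\[
 \omega(Y_1,Y_2,Y_3)=\langle i[Y_1,Y_2],Y_3\rangle\qquad(Y_1,Y_2,Y_3\in\frp).
\]
Like every invariant form on $X$, it is closed. For $\SL_2(\bbC)$ we get the upper half-space $\bbH^3=\{(z,t)\}$, where $z=x+iy$, with metric $t^{-2}(|dz|^2+dt^2)$ and $\omega=t^{-3}dx\wedge dy\wedge dt$.

Put $H=\frac12\sum_{\alpha>0}\alpha^\vee$, so that $\alpha(H)=\hgt(\alpha)$ is the height of $\alpha$. The principal homomorphism $\sigma$ is determined up to conjugation by $d\sigma(\diag(1,-1))=2H$, and its centralizer is the center of $G$ \cite{Kos}. Its Dynkin index is $I(G)=\langle H,H\rangle$.

By \eqref{pairings}, the linear form $\chi=\langle H,\cdot\rangle=\sum_{\alpha>0}c_\alpha\alpha$ is a dominant element of the root lattice. Let $\pi$ be the irreducible representation of $G$ with highest weight $\chi$, equipped with a $K$-invariant Hermitian norm. Since $-H\in W\cdot H$, the formula
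\[
 d_\chi(g o,g'o)=\log\|\pi(g^{-1}g')\|
\]
defines a $G$-invariant metric on $X$. It satisfies
\begin{equation}\label{dchi}
 d_\chi(o,e^Yo)=\max_{w\in W}\langle wH,Y\rangle\qquad(Y\in\fra).
\end{equation}
The number $\ell_\rho(\gamma)$ is the logarithm of the spectral radius of $\pi\rho(\gamma)$.

\subsection{The exponent}
Throughout, $M$ is as in Theorem \ref{main}, and $D\subset\tM$ is a bounded Borel fundamental domain for $\Gamma$. We let $h_t(p,q)$ be the kernel of the heat operator $P_t=e^{t\Delta}$ on $\tM$. It is symmetric, has mass one, and has Gaussian decay. For a function $\Theta(p,q)$ invariant under the diagonal action of $\Gamma$, unfolding gives
\begin{equation}\label{unfold}
 \int_D\int_{\tM}\Theta(p,q)\,dq\,dp=\int_D\int_{\tM}\Theta(p,q)\,dp\,dq
\end{equation}
whenever one side converges absolutely. Given a smooth $\rho$-equivariant map $f$, we define
\begin{equation}\label{defLambda}
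 \Lambda(\rho)=\lim_{t\to\infty}\frac1{2t\Vol(M)}\int_D\int_{\tM}h_t(p,q)\,d_\chi(f(p),f(q))\,dq\,dp .
\end{equation}
The integral is subadditive in $t$, by the triangle inequality and \eqref{unfold}, so the limit exists. It does not depend on $f$, because any two such maps are at bounded distance.

Suppose that $M$ is hyperbolic. Let $L(R)$ be the mean of $d_\chi(f(p),f(q))$ over $p\in D$ and over $q$ in the sphere of radius $R$ about $p$. Then $L(R)/R$ converges to the top Lyapunov exponent $\chi(\lambda)$ of $\pi\rho$ over the geodesic flow. The heat kernel of $\bbH^3$ is radial, with mean radius $2t+o(t)$. Hence
\begin{equation}\label{spherical}
 \Lambda(\rho)=\lim_{R\to\infty}L(R)/R=\chi(\lambda),
\end{equation}
as stated in the introduction.

\subsection{Reduction to reductive representations}
We call $\rho$ \emph{reductive} if the Zariski closure of its image is reductive. By Corlette's theorem \cite{Cor}, a reductive $\rho$ admits a smooth equivariant harmonic map $\tM\to X$.

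\begin{lem}\label{ss}
Every $\rho$ has a reductive representation $\rho'$ in the closure of its conjugacy class such that $\Vol(\rho')=\Vol(\rho)$ and $\Lambda(\rho')\le\Lambda(\rho)$. If $\rho'$ is principal, then so is $\rho$.
\end{lem}

\begin{proof}
Let $P$ be minimal among the parabolic subgroups containing $\rho(\Gamma)$, with $P=G$ allowed. After conjugating $\rho$, we may assume that $P\supset B_0$. A Levi factor of $P$ is the centralizer $G_Y$ of a dominant $Y\in\fra$. The projection of $\rho$ to $G_Y$ is $\rho'=\lim_{s\to\infty}e^{-sY}\rho\,e^{sY}$. Its image lies in no proper parabolic subgroup of $G_Y$, so $\rho'$ is reductive.

The volume is conjugation invariant. It is also continuous in $\rho$, since $b_G$ is represented by a continuous cocycle. Thus $\Vol(\rho')=\Vol(\rho)$. The operator $\pi\rho'(\gamma)$ is the block diagonal part of $\pi\rho(\gamma)$ with respect to the orthogonal eigenspace decomposition of $d\pi(Y)$. Hence $\|\pi\rho'(\gamma)\|\le\|\pi\rho(\gamma)\|$. For $p\in D$ and $q\in\gamma D$, the distance $d_\chi(f(p),f(q))$ equals $\log\|\pi\rho(\gamma)\|$ up to a bounded error, and likewise for $\rho'$. Therefore $\Lambda(\rho')\le\Lambda(\rho)$.

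If $\rho'$ is principal, its centralizer is finite by Borel density. Then $Y=0$ and $\rho'=\rho$.
\end{proof}

\section{Proof of Key Lemma}\label{sec:key}

Identify $X$ with $NA$ by writing points as $go$ with $g=n\exp(a)$, where $n\in N$ and $a\in\fra$. The Maurer--Cartan form is
\begin{equation}\label{MC}
 g^{-1}dg=da+\Ad(e^{-a})(n^{-1}dn)=da+\sum_{\alpha>0}\zeta_\alpha E_\alpha ,
\end{equation}
which defines left-invariant complex 1-forms $\zeta_\alpha$. Its projection to $\frp$ is $da+\frac12\sum(\zeta_\alpha E_\alpha+\bar\zeta_\alpha E_\alpha^*)$. By \eqref{pairings}, the metric of $X$ is therefore
\[
 |da|^2+\sum_{\alpha>0}c_\alpha|\zeta_\alpha|^2 .
\]
We define
\[
 \beta=-\tfrac12\sum_{\alpha>0}c_\alpha\,\re\zeta_\alpha\wedge\im\zeta_\alpha,\qquad \psi=-\chi(a).
\]
The torus $B_0\cap K$ preserves $a$ and multiplies each $\zeta_\alpha$ by a number of modulus one. So $\beta$ and $d\psi$ are $B_0$-invariant. Translating by $G$, we obtain $\beta_B$ and $\psi_B$ for every $B\in\clF$, the latter up to an additive constant. The forms $\beta_B$ and $d\psi_B$ depend smoothly and equivariantly on $B$.

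\begin{klemb*}
The following statements hold.
\begin{enumerate}[label=\emph{(\roman*)}]
\item $|\psi(x)-\psi(x')|\le d_\chi(x,x')$ for all $x,x'\in X$.
\item For $Y\in\fra$, the Hessian of $\langle Y,a\rangle$ is $-\sum_{\alpha>0}\alpha(Y)c_\alpha|\zeta_\alpha|^2$. In particular, $\nabla^2\psi=\sum_{\alpha>0}\hgt(\alpha)c_\alpha|\zeta_\alpha|^2$.
\item $d\beta=\omega$.
\item For tangent vectors $Y_1,Y_2$ at a point, put $y_{\alpha,k}=\zeta_\alpha(Y_k)$. Then
\begin{multline*}
 \nabla^2\psi(Y_1,Y_1)+\nabla^2\psi(Y_2,Y_2)+4\beta(Y_1,Y_2)\\
 =\sum_{\alpha>0}c_\alpha\Big((\hgt(\alpha)-1)\big(|y_{\alpha,1}|^2+|y_{\alpha,2}|^2\big)+|y_{\alpha,2}-iy_{\alpha,1}|^2\Big).
\end{multline*}
\end{enumerate}
\end{klemb*}

Applying (iv) to $(Y,Z)$ and to $(Z,Y)$ gives the inequality in the Key Lemma.

\begin{proof}
(i) If $v$ is a unit highest weight vector of $\pi$, then $\psi(go)=\log\|\pi(g)^{-1}v\|$ for all $g\in G$. The claim follows from the definition of $d_\chi$.

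(ii) The gradient of $\langle Y,a\rangle$ is the left-invariant vector field $Y$, whose flow is right translation by $e^{sY}$. By \eqref{MC}, its Lie derivative satisfies
\begin{equation}\label{Lie}
 \mathcal L_Y\,da=0,\qquad\mathcal L_Y\zeta_\alpha=-\alpha(Y)\zeta_\alpha .
\end{equation}
The Hessian of a function is half the Lie derivative of the metric along its gradient. This gives (ii).

(iii) If $Y=\frac12(yE_\alpha+\bar yE_\alpha^*)$, then $i[H,Y]$ is the vector of the same form with $y$ replaced by $i\hgt(\alpha)y$. Moreover, $H$ commutes with $\fra$. Hence
\[
 \iota_H\omega=\sum_{\alpha>0}\hgt(\alpha)c_\alpha\,\re\zeta_\alpha\wedge\im\zeta_\alpha=\mathcal L_H\beta ,
\]
where the second equality is \eqref{Lie}. As $\omega$ is closed, Cartan's formula gives $\mathcal L_H(\omega-d\beta)=0$. All heights are positive, so by \eqref{Lie} a left-invariant form killed by $\mathcal L_H$ is a constant form in $da$ alone. Such a form is determined by its restriction to the flat $Ao$. There $\omega$ vanishes because $\fra$ is abelian, and $d\beta$ vanishes because $\beta$ does. Thus $\omega=d\beta$.

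(iv) We have $4\beta(Y_1,Y_2)=-2\sum c_\alpha\im(\bar y_{\alpha,1}y_{\alpha,2})$. Now use (ii) and the identity $|y_2-iy_1|^2=|y_1|^2+|y_2|^2-2\im(\bar y_1y_2)$.
\end{proof}

\section{Harmonic measures on the flag variety}

\subsection{The gradient estimate}
We use the sharp form of Yau's gradient estimate \cite[Lem.~2.1]{LW}: on a complete $n$-manifold with $\Ric\ge-(n-1)$, every positive harmonic function $k$ satisfies $|\nabla\log k|\le n-1$. We include the standard argument for the equality case.

\begin{lem}\label{grad}
Let $k>0$ be harmonic on $\tM$ and $u=\log k$. Then $|\nabla u|\le2$. If equality holds at one point, there is an orientation-preserving isometry $\tM\cong\bbH^3$ under which $k=t^2$.
\end{lem}

\begin{proof}
Put $w=|\nabla u|^2\le4$, so that $\Delta u=-w$. Bochner's formula gives
\begin{equation}\label{Bochner}
 \tfrac12\Delta w\ge|\nabla^2u|^2-\langle\nabla u,\nabla w\rangle-2w .
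\end{equation}
Where $w>0$, choose an orthonormal frame $(e_0,e_1,e_2)$ with $e_0=\nabla u/\sqrt w$. Then $2w\,u_{00}=\langle\nabla u,\nabla w\rangle$, and
\begin{equation}\label{Kato}
 |\nabla^2u|^2\ge u_{11}^2+u_{22}^2\ge\tfrac12(w+u_{00})^2\ge\tfrac12w^2+\tfrac12\langle\nabla u,\nabla w\rangle .
\end{equation}
Hence $\Delta(w-4)+\langle\nabla u,\nabla(w-4)\rangle-w\,(w-4)\ge0$. By the strong maximum principle, the closed set $\{w=4\}$ is open.

If this set is non-empty, then $w\equiv4$, and equality holds throughout \eqref{Bochner} and \eqref{Kato}. So $s=u/2$ has unit gradient and Hessian $-(g_{\tM}-ds^2)$, where $g_{\tM}$ is the metric. Its gradient flow identifies $\tM$ with $\bbR\times\Sigma$, with metric $ds^2+e^{-2s}g_\Sigma$, where $\Sigma$ is a complete simply connected surface. The planes tangent to the level sets have sectional curvature $e^{2s}K_\Sigma-1$. This is bounded because $M$ is compact, so $K_\Sigma=0$. Set $t=e^s$, and choose a Euclidean coordinate $z$ on $\Sigma$ with the appropriate orientation.
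\end{proof}

\subsection{Existence}
The next lemma is Garnett's construction \cite{Gar} for the flat bundle with fiber $\clF$. Fix $p_0\in\tM$.

\begin{lem}\label{measure}
There are probability measures $\mu_p$ on $\clF$, for $p\in\tM$, such that:
\begin{enumerate}[label=\emph{(\roman*)}]
\item $\mu_{\gamma p}=\rho(\gamma)_*\mu_p$ for all $\gamma\in\Gamma$;
\item $\mu_q=\int_{\tM}h_t(p,q)\,\mu_p\,dp$ for all $q$ and all $t>0$;
\item $\mu_p=k(p,\cdot)\,\mu_{p_0}$, where $k$ is Borel, and each $k(\cdot,B)$ is a positive harmonic function with $k(p_0,B)=1$.
\end{enumerate}
\end{lem}

\begin{proof}
The measurable families satisfying (i), taken modulo null sets, form a non-empty weak-$*$ compact convex subset of the dual of $L^1(D;C(\clF))$. The heat operators act on this set as commuting continuous affine maps. By the Markov--Kakutani theorem they have a common fixed point. Applying $P_1$ to it gives a representative, defined at every point, that satisfies (i) and (ii).

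By (ii), the function $p\mapsto\mu_p(U)$ is harmonic for every Borel set $U$. It is either zero or positive, and in the latter case its logarithm is 2-Lipschitz. Take an increasing sequence of finite partitions of $\clF$ generating the Borel sets, and let $U_n(B)$ be the member of the $n$-th partition containing $B$. For almost every $B$, the functions $\mu_p(U_n(B))/\mu_{p_0}(U_n(B))$ are positive harmonic in $p$, with 2-Lipschitz logarithms. By martingale convergence they converge, for almost every $B$, at each point of a countable dense subset of $\tM$. They therefore converge locally uniformly to a positive harmonic function $k(\cdot,B)$, which gives the density. On the remaining null set put $k=1$.
\end{proof}

We write $u_B=\log k(\cdot,B)$. By Lemma \ref{grad}, $|\nabla u_B|\le2$.

\subsection{Volume and exponent as averages}
Let $f:\tM\to X$ be smooth and $\rho$-equivariant.

\begin{lem}\label{vol}
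The 3-form $\int_\clF du_B\wedge f^*\beta_B\,d\mu_p(B)$ is $\Gamma$-invariant, and its integral over $D$ is $-\Vol(\rho)$.
\end{lem}

\begin{proof}
The 2-form
\[
 \bar\beta=\int_\clF f^*\beta_B\,d\mu_p(B)=\int_\clF k(p,B)\,f^*\beta_B\,d\mu_{p_0}(B)
\]
is $\Gamma$-invariant. The harmonic functions $k(\cdot,B)$ are locally bounded uniformly in $B$, and hence so are all their derivatives. We may thus differentiate under the integral. By Key Lemma \emph{bis} (iii),
\[
 d\bar\beta=f^*\omega+\int_\clF du_B\wedge f^*\beta_B\,d\mu_p(B).
\]
Stokes' theorem on $M$ finishes the proof.
\end{proof}

\begin{lem}\label{drift}
One has $\displaystyle\int_D\int_\clF\Delta(\psi_B\circ f)(p)\,d\mu_p(B)\,dp\le2\Lambda(\rho)\Vol(M)$.
\end{lem}

\begin{proof}
Let $v_B=\psi_B\circ f$, and denote the left-hand side by $C$. The function $(q,B)\mapsto\Delta v_B(q)$ is $\Gamma$-invariant and bounded. Using \eqref{unfold} and then Lemma \ref{measure} (ii), we get for every $s>0$
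\begin{align*}
 \int_D\int_\clF(P_s\Delta v_B)(p)\,d\mu_p(B)\,dp
 &=\int_D\int_{\tM}h_s(p,q)\int_\clF\Delta v_B(q)\,d\mu_p(B)\,dp\,dq\\
 &=\int_D\int_\clF\Delta v_B(q)\,d\mu_q(B)\,dq=C .
\end{align*}
As $v_B$ has bounded gradient and Laplacian, $P_tv_B-v_B=\int_0^tP_s\Delta v_B\,ds$. Together with Key Lemma \emph{bis} (i), this yields
\[
 tC=\int_D\int_\clF(P_tv_B-v_B)(p)\,d\mu_p(B)\,dp\le\int_D\int_{\tM}h_t(p,q)\,d_\chi(f(p),f(q))\,dq\,dp .
\]
Divide by $t$ and let $t\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:main}

By Lemma \ref{ss}, we may assume that $\rho$ is reductive. Reversing the orientation if necessary, we may also assume that $\Vol(\rho)\ge0$. Let $f$ be an equivariant harmonic map, and define the \emph{defect}
\[
 \clD(p,B)=\tfrac12\Delta(\psi_B\circ f)+\star\big(du_B\wedge f^*\beta_B\big),
\]
where $\star$ is the Hodge star of $\tM$. Lemmas \ref{vol} and \ref{drift} give
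\begin{equation}\label{defect}
 \int_D\int_\clF\clD(p,B)\,d\mu_p(B)\,dp\le\Lambda(\rho)\Vol(M)-\Vol(\rho).
\end{equation}
So it suffices to show that $\clD\ge0$.

Fix $(p,B)$. Choose an oriented orthonormal frame $(e_0,e_1,e_2)$ at $p$ with $\nabla u_B=2\theta e_0$ and $\theta\ge0$. By Lemma \ref{grad}, $\theta\le1$. Put $Y_k=df(e_k)$ and $y_{\alpha,k}=\zeta_\alpha(Y_k)$, in horospherical coordinates for $B$. Since $f$ is harmonic,
\[
 \Delta(\psi_B\circ f)=\sum_{k=0}^2\nabla^2\psi_B(Y_k,Y_k)\ge0 .
\]
Also $\star(du_B\wedge f^*\beta_B)=2\theta\,\beta_B(Y_1,Y_2)$. By Key Lemma \emph{bis} (ii) and (iv),
\begin{multline}\label{squares}
 2\clD(p,B)=(1-\theta)\,\Delta(\psi_B\circ f)\\
 +\theta\sum_{\alpha>0}c_\alpha\Big((\hgt(\alpha)-1)\sum_{k=0}^2|y_{\alpha,k}|^2+|y_{\alpha,0}|^2+|y_{\alpha,2}-iy_{\alpha,1}|^2\Big).
\end{multline}
Every term is non-negative. \qed

\section{Proof of Theorem \ref{rigid}}

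Suppose first that $M$ is hyperbolic and $\rho$ is principal. After conjugation, $\sigma$ induces an equivariant totally geodesic map $f:\bbH^3\to X$. It pulls back $\omega$ to $\pm I(G)$ times the volume form. By \eqref{dchi}, it pulls back $d_\chi$ to $I(G)$ times the hyperbolic distance. Hence $|\Vol(\rho)|=I(G)\Vol(M)$, and $\Lambda(\rho)=I(G)$ by \eqref{spherical}.

Conversely, assume that $\Vol(\rho)=\Lambda(\rho)\Vol(M)>0$, after reversing the orientation if necessary. By Theorem \ref{main}, the representation $\rho'$ of Lemma \ref{ss} satisfies the same equality. So we may assume that $\rho$ is reductive. We keep the notation of Section \ref{sec:main} and determine the harmonic map $f$. Note that $df$ is bounded, because $M$ is compact.

\subsection{A flag with no defect}
The function $p\mapsto\int\clD(p,B)\,d\mu_p(B)$ is $\Gamma$-invariant and non-negative. By \eqref{defect}, it vanishes almost everywhere. The measures $\mu_p$ are all equivalent, and $\clD$ is continuous in $p$. Hence $\clD(\cdot,B)\equiv0$ for almost every $B$. As $\Vol(\rho)>0$, Lemma \ref{vol} shows that one such $B$ has $\Delta(\psi_B\circ f)\not\equiv0$. We conjugate $\rho$ so that this $B$ is $B_0$.

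By \eqref{squares}, we have $\theta=1$ at some point. Lemma \ref{grad} then gives $\tM=\bbH^3$ and $k(\cdot,B_0)=t^2$. In particular $M$ is hyperbolic and $\theta\equiv1$, and we may take $(e_0,e_1,e_2)=(t\partial_t,t\partial_x,t\partial_y)$.

Now all the squares in \eqref{squares} vanish. This says that $f^*\zeta_\alpha=0$ if $\alpha$ is not simple, and that $f^*\zeta_{\alpha_i}$ is a multiple of $dz$. Writing $f=n\exp(a)\,o$, we obtain
\[
 n^{-1}dn=\sum_iF_iE_i\,dz,\qquad f^*\zeta_{\alpha_i}=e^{-\alpha_i(a)}F_i\,dz
\]
for some functions $F_i$. The Maurer--Cartan equation gives $dF_i\wedge dz=0$. So $F_i$ is an entire function of $z$, independent of $t$. Let $S=\{i:F_i\not\equiv0\}$. This set is non-empty, since $\Delta(\psi\circ f)\not\equiv0$.

\subsection{Reduction to an ordinary differential equation}
A harmonic map pulls back the 1-form dual to a Killing field to a coclosed form. Apply this to the Killing fields generated by $E_i$ and $iE_i$. Modulo root vectors of height at least two, $\Ad(n^{-1})E_i$ equals $E_i$. We conclude that $e^{-2\alpha_i(a)}F_i\,dz$ is coclosed on $\bbH^3$, which means
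\[
 \partial_{\bar z}\big(e^{-2\alpha_i(a)}F_i\big)=0 .
\]
For $i\in S$, it follows that the real function $\alpha_i(a)$ depends only on $s=\log t$. The functions
\[
 m_i=t^2|F_i|^2e^{-2\alpha_i(a)}
\]
are bounded, because $df$ is. By Liouville's theorem each $F_i$ is constant, so each $m_i$ depends only on $s$. Key Lemma \emph{bis} (ii) and \eqref{pairings} now give
\begin{equation}\label{Toda}
 \Delta a=-\sum_{i\in S}m_i\,\alpha_i^\vee .
\end{equation}

Let $\fra_S$ be the span of the $\alpha_i^\vee$ with $i\in S$. Its orthogonal complement in $\fra$ is $\fra^S=\bigcap_{i\in S}\ker\alpha_i$. Write $a=a_S+a^S$ accordingly. Then $a^S$ is harmonic, and $a_S$ depends only on $s$.

Let $H_S$ be the projection of $H$ to $\fra_S$. It is half the sum of the positive coroots of the subsystem generated by $S$. So $2H_S=\sum_{i\in S}n_i\alpha_i^\vee$ with all $n_i>0$. Put
\[
 I_S=\langle H_S,H_S\rangle=\langle H,H_S\rangle,\qquad Y(s)=a_S-sH_S,\qquad Q(s)=\sum_{i\in S}c_im_i .
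\]
Then $m_i=|F_i|^2e^{-2\alpha_i(Y)}$. On functions of $s$ we have $\Delta=\partial_s^2-2\partial_s$, so \eqref{Toda} becomes
\begin{equation}\label{ODE}
 Y''-2Y'=2H_S-\sum_{i\in S}m_i\,\alpha_i^\vee .
\end{equation}
Both $Q$ and $Y'$ are bounded on $\bbR$.

\subsection{The solution is constant}
We have $f^*\beta=-\frac12Qe^{-2s}dx\wedge dy$. Hence $f^*\omega$ is $Q-\frac12Q'$ times the volume form. This function is $\Gamma$-invariant, and its gradient is tangent to the geodesics ending at $\infty$. Choose $\gamma\in\Gamma$ with $\gamma\infty\ne\infty$. The gradient is also tangent to the geodesics ending at $\gamma\infty$. It therefore vanishes off the geodesic joining $\infty$ to $\gamma\infty$, and so everywhere. Thus $Q-\frac12Q'$ is constant. Being bounded, $Q$ is constant too.

Let $\eta=\langle H_S,Y\rangle=\sum_{i\in S}n_ic_i\,\alpha_i(Y)$. Pairing \eqref{ODE} with $H_S$ gives $\eta''-2\eta'=2(I_S-Q)$. As $\eta'$ is bounded, $\eta'\equiv Q-I_S$. On the other hand, $\eta$ is bounded below on $\bbR$, because the $m_i$ are bounded above. Therefore $\eta$ is constant and $Q=I_S$. In particular,
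\begin{equation}\label{volS}
 \Vol(\rho)=I_S\Vol(M).
\end{equation}

Next, pair \eqref{ODE} with $Y'$ and use $m_i'=-2\alpha_i(Y')m_i$. This gives
\[
 \tfrac12\big(|Y'|^2\big)'-2|Y'|^2=2\eta'+Q'=0 .
\]
So $|Y'|^2$ is a bounded multiple of $e^{4s}$, and vanishes. Thus $Y$ is constant, and \eqref{ODE} reduces to $\sum m_i\alpha_i^\vee=2H_S$.

Put $e=\sum_{i\in S}F_ie^{-\alpha_i(Y)}E_i$. Then $[e,e^*]=\sum m_i\alpha_i^\vee=2H_S$ and $[H_S,e]=e$. So $(e,2H_S,e^*)$ is an $\mathfrak{sl}_2$-triple. It defines a homomorphism $\sigma_S:\SL_2(\bbC)\to G$ that maps $\SU(2)$ into $K$ and centralizes $\fra^S$. After translating $f$ by an element of $NA$, and conjugating $\rho$ accordingly, we have
\[
 f(z,t)=\exp(ze)\exp\big(sH_S+a^S(z,t)\big)\,o .
\]
Equivalently, if $o_2=(0,1)$ is the base point of $\bbH^3$, then
\begin{equation}\label{explicit}
 f(g\,o_2)=\sigma_S(g)\exp\big(a^S(g\,o_2)\big)\,o\qquad\text{for all }g\in\SL_2(\bbC).
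\end{equation}

\subsection{All simple roots occur}
Two points at distance $R$ in $\bbH^3$ have the form $p=g\,o_2$ and $q=g\diag(e^{R/2},e^{-R/2})\,o_2$. By \eqref{explicit} and \eqref{dchi}, for every $w\in W$,
\[
 d_\chi(f(p),f(q))\ge\big\langle wH,\ RH_S+a^S(q)-a^S(p)\big\rangle .
\]
Average over $q$ in the sphere of radius $R$ about $p$. The harmonic function $a^S$ drops out by the mean value property. By \eqref{spherical}, we get $\Lambda(\rho)\ge\langle wH,H_S\rangle$.

Suppose that $S$ does not contain all simple roots. The Dynkin diagram is connected, so some $j\notin S$ is adjacent to $S$. Then $\langle\alpha_j^\vee,H_S\rangle<0$. Taking for $w$ the reflection in $\alpha_j$, we find
\[
 \Lambda(\rho)\ge\langle H-\alpha_j^\vee,H_S\rangle>I_S .
\]
This contradicts \eqref{volS} and the assumed equality. Hence $H_S=H$ and $\fra^S=0$. So $\sigma_S$ is principal, and $f$ is the associated embedding $\bbH^3\to X$.

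Finally, let $\gamma\in\Gamma$, and let $\tilde\gamma\in\SL_2(\bbC)$ lift its holonomy. By equivariance, $\sigma_S(\tilde\gamma)^{-1}\rho(\gamma)$ fixes $f(\bbH^3)$ pointwise. It therefore lies in $K$ and fixes the tangent space of $f(\bbH^3)$ at $o$. That space spans $d\sigma_S(\mathfrak{sl}_2(\bbC))$ over $\bbC$. So the element centralizes $\sigma_S$, and is central in $G$. Thus $\rho$ is principal. \qed

\section{Proof of Theorem \ref{length}}

Let $C=\sup_{\gamma\neq1}\ell_\rho(\gamma)/\ell(\gamma)$, and let $\rho'$ be as in Lemma \ref{ss}. Since $\rho'$ is a limit of conjugates of $\rho$, we have $\ell_{\rho'}=\ell_\rho$. We claim that $\Lambda(\rho')\le C$.

The representation $\tau=\pi\rho'$ is completely reducible. So the algebra spanned by $\tau(\Gamma)$ is semisimple, and its trace form is non-degenerate. Choose $\gamma_1,\dots,\gamma_m$ whose images span this algebra. There are constants $C_1,C_2,C_3$ such that, for all $\gamma\in\Gamma$,
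\[
 \|\tau(\gamma)\|\le C_1\max_j|\tr\tau(\gamma\gamma_j)|\le C_2\max_je^{C\ell(\gamma\gamma_j)}\le C_3\,e^{C\,d(p_0,\gamma p_0)} .
\]
It follows that $d_\chi(f(p),f(q))\le C\,d(p,q)+O(1)$ for any smooth $\rho'$-equivariant map $f$. The claim follows from \eqref{spherical}.

Theorem \ref{main} now gives
\[
 |\Vol(\rho)|=|\Vol(\rho')|\le\Lambda(\rho')\Vol(M)\le C\Vol(M).
\]
If $C\le I(G)$ and $|\Vol(\rho)|=I(G)\Vol(M)$, then equality holds throughout. So $\rho'$ is principal by Theorem \ref{rigid}, and $\rho$ is principal by Lemma \ref{ss}. The converse is contained in Theorem \ref{rigid}. \qed

\section{About the Gromov norm}\label{sec:norm}

Recall that $\|b_G\|$ is the infimum of the supremum norms of the continuous cocycles representing $b_G$. It does not increase under pullback. By \cite[Thm.~2]{BBI}, we have $\|b_{\SL_n(\bbC)}\|=\binom{n+1}3v_3$. The argument used in \cite[\S5]{DM} for types $\mathbf B_r$ and $\mathbf C_r$ gives the following, which also covers $\mathbf G_2$.

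\begin{prop}
For every $G$ one has $\|b_G\|\ge I(G)\,v_3$. Equality holds in types $\mathbf A_r$, $\mathbf B_r$, $\mathbf C_r$ and $\mathbf G_2$. In particular, $\|b_G\|=28\,v_3$ in type $\mathbf G_2$.
\end{prop}

\begin{proof}
The lower bound follows from $\sigma^*b_G=I(G)\,b_{\SL_2(\bbC)}$. For the upper bound we may take $G$ simply connected, since the norm is unchanged by a finite central extension. In the listed types there is a representation $\iota:G\to\SL_n(\bbC)$ such that $\iota\sigma$ is irreducible; for $\mathbf G_2$ it has dimension $7$. Write $\iota^*b_{\SL_n(\bbC)}=m\,b_G$. Pulling back by $\sigma$ gives $m\,I(G)=\binom{n+1}3$. Hence $\|b_G\|\le\binom{n+1}3v_3/m=I(G)\,v_3$.
\end{proof}

The Norm Conjecture thus remains open exactly in types $\mathbf D_r$ with $r\ge4$, $\mathbf E_6$, $\mathbf E_7$, $\mathbf E_8$ and $\mathbf F_4$. In these types, Theorems \ref{main} and \ref{rigid} establish \eqref{MW} and its rigidity statement for all representations of closed hyperbolic 3-manifold groups with $\Lambda(\rho)\le I(G)$.

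\end{document}
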